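\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sL}{\mathscr L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\tU}{\widetilde U}
\newcommand{\tOp}{\widetilde{\operatorname{Op}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
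\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{A local spectral flow formula and the homological index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\{A(t)\}_{t\in\R}$ be selfadjoint operators with a common domain, uniformly continuous in graph norm, and let $D_\pm=\pm d/dt+A(t)$. Carey, Grosse and Kaad computed the trace of $(\la+D_-D_+)^{-m}-(\la+D_+D_-)^{-m}$ as an integral of spectral flow type, for bounded pseudodifferential perturbations and large integers $m$. Later versions, including the recent one of F\"urst and Kevo for unbounded perturbations, require polynomial summability and, beyond the relatively trace class case, further regularity.

We remove both requirements. If $t\mapsto\phi(A(t))$ has finite variation in trace norm for each test function $\phi$, then $f(D_-D_+)-f(D_+D_-)$ is trace class for each test function $f$, and its trace is given by Pushnitski's formula. It follows that the formula of Carey, Grosse and Kaad holds for every real $m>0$ for which its right hand side converges absolutely in trace norm. This range of $m$ is optimal. The heat kernel formula is obtained under a Gaussian summability condition.
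\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Consider a path $\{A(t)\}_{t\in\R}$ of selfadjoint operators on a Hilbert space $H$, and the operators $D_\pm=\pm\frac{d}{dt}+A(t)$ on $L^2(\R,H)$. If the $A(t)$ have compact resolvents and invertible asymptotes, then the index of $D_+$ is the spectral flow of the path \cite{APS,RS}. On a noncompact manifold the origin often belongs to the essential spectrum, and neither integer is defined. One may still be able to form the \emph{homological index} of Carey and Kaad \cite{CK},
\[
\la^m\Tr\big((\la+D_-D_+)^{-m}-(\la+D_+D_-)^{-m}\big),
\]
whose limit as $\la\searrow0$ is a Witten index. We shall compute this number assuming only that the path is continuous in a suitable sense and that the answer makes sense.

\subsection{The integral trace formula}
Carey, Grosse and Kaad \cite{CGK} treat the paths $A(t)=D_2+h(t)B$, where $D_2$ is selfadjoint and $h$ is smooth and takes constant values $h_\pm$ near $\pm\infty$. They assume that $B=B^*$ and all its iterated commutators with $|D_2|$ are bounded, and that for some $p_0>0$
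\begin{equation}\label{e:p0}
(1+D_2^2)^{-r/2}B(1+D_2^2)^{-s/2}\in\sL^q(H)\quad\text{if } r,s\ge0,\ q\ge1,\ q(r+s)>p_0 .
\end{equation}
For integers $m>p_0/2$ and $\la>0$ they prove that
\begin{multline}\label{e:cgk}
\Tr\big((\la+D_-D_+)^{-m}-(\la+D_+D_-)^{-m}\big)\\
=C_{m+1/2}\int_{h_-}^{h_+}\Tr\big(B(\la+(D_2+rB)^2)^{-m-1/2}\big)\,dr,
\end{multline}
where
\[
C_{m+1/2}=\frac m\pi\int_\R(1+y^2)^{-m-1}\,dy=\frac{\Gamma(m+1/2)}{\sqrt\pi\,\Gamma(m)} .
\]

\subsection{Relation to earlier work}
Pushnitski \cite{Pu} treated paths with an integrable trace class derivative, and showed that the spectral shift function of the pair $(D_+D_-,D_-D_+)$ is an Abel transform of that of the asymptotes. This was extended to relatively trace class perturbations in \cite{GLMST} and applied to the Witten index in \cite{CGPST}. Carey, Levitina, Potapov and Sukochev \cite{CLPS} proved the heat kernel version of \eqref{e:cgk}, and Pushnitski's formula, for bounded perturbations which become trace class after multiplication by a power of the resolvent. Their proof uses additional regularity assumptions.

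The closest result known to us is due to F\"urst and Kevo \cite{FK}, who prove a heat kernel formula for unbounded perturbations. Write $\langle S\rangle=(1+S^2)^{1/2}$. For some $\alpha>1$ they assume that
\begin{equation}\label{e:fk}
\int_\R\big\|\langle A_-\rangle^{-1/2}A'(t)\langle A_-\rangle^{1/2-\alpha}\big\|_1\,dt<\infty .
\end{equation}
They also assume that the operators $\langle A(t)\rangle^\alpha$ have a common domain with uniformly equivalent graph norms, and that $A'(t)$ maps $\dom\langle A_-\rangle^{s+1}$ to $\dom\langle A_-\rangle^s$ for $0\le s\le\alpha-1$, with uniform local $L^2$ bounds in $t$.

We need no polynomial summability and no assumption on the domains of higher powers, and our main theorem does not require the path to be differentiable. The proof uses neither the adiabatic expansion of \cite{CGK} nor the spectral truncations of \cite{GLMST,CLPS}. It treats $A(t)$ and $-i\frac d{dt}$ as a pair which commutes locally modulo the trace class, and it draws on several known ideas.
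\begin{itemize}
\item The trace formula for commutators is of the kind found by Helton and Howe \cite{HH} and by Carey and Pincus \cite{CP}.
\item The comparison of two projections is familiar from $K$-theoretic proofs of index theorems, see \cite{ENN}.
\item The definition of the spectral shift function by integration along a path goes back to Birman and Solomyak \cite{BS}, see also \cite{ACS,AS}. For spectral flow as the winding number of a unitary function of the path, see \cite{Wa}.
\end{itemize}

\subsection{The setting and main results}
Let $H$ be a separable Hilbert space. For a map $\Phi:\R\to\sL(H)$ put
\[
\Var\Phi:=\sup_{t_0<\dots<t_n}\sum_{j=1}^n\|\Phi(t_j)-\Phi(t_{j-1})\|_1\in[0,\infty],
\]
where $\|\cdot\|_1$ is the trace norm. Let $A(t)$, $t\in\R$, be selfadjoint operators on $H$ with a common domain $W$.

\begin{assu}\label{a:main}\leavevmode
\begin{enumerate}
\item The quantity $\omega(\delta):=\sup_{|t-s|\le\delta}\|(A(t)-A(s))(A(s)+i)^{-1}\|$ tends to $0$ as $\delta\searrow0$.
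\item $\Var\phi(A)<\infty$ for every $\phi\in C_c^\infty(\R)$.
\end{enumerate}
\end{assu}

We say that the path has \emph{asymptotes} $A_\pm$ if it extends to a norm continuous map $[-\infty,\infty]\to\sL(W,H)$ whose values $A_\pm$ at $\pm\infty$ are selfadjoint on $W$. By compactness, condition (1) then holds.

On $\cH:=L^2(\R,H)$ let $\bA$ be the selfadjoint operator of multiplication by $A(t)$ and let $p:=-i\frac d{dt}$. We define
\[
D_\pm:=\bA\pm ip\qquad\text{on}\qquad\cW:=\dom\bA\cap\dom p .
\]
These operators are adjoint to each other (Proposition \ref{p:sa}). There is a unique $\xi\in L^1_{\rm loc}(\R)$ such that
\begin{equation}\label{e:xi}
\int_\R\Tr\big(g(A(t))\,d\phi(A(t))\big)=\int_\R g(x)\phi'(x)\xi(x)\,dx,\qquad g,\phi\in C_c^\infty(\R),
\end{equation}
where the left hand side is a Stieltjes integral (Proposition \ref{p:xi}). If there are asymptotes, then $\Tr(\phi(A_+)-\phi(A_-))=\int\phi'\xi\,dx$. Thus $\xi$ is Krein's spectral shift function, with its additive constant fixed by the path.

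Our main result is the following local trace formula.

\begin{thm}\label{t:local}
Under Assumption \ref{a:main}, the operator $f(D_-D_+)-f(D_+D_-)$ is trace class for every $f\in C_c^\infty(\R)$, and
\begin{equation}\label{e:local}
\Tr\big(f(D_-D_+)-f(D_+D_-)\big)=-\frac1\pi\iint_{\R^2}f'(x^2+y^2)\,\xi(x)\,dx\,dy .
\end{equation}
\end{thm}

Equivalently, the pair $(D_+D_-,D_-D_+)$ has the spectral shift function
\[
\mu\mapsto\frac1\pi\int_{-\sqrt\mu}^{\sqrt\mu}\frac{\xi(x)}{\sqrt{\mu-x^2}}\,dx,\qquad\mu>0,
\]
extended by zero to $\mu\le0$. This is Pushnitski's formula.

We call the path \emph{absolutely continuous} if there are symmetric operators $A'(t):W\to H$ such that $t\mapsto A'(t)(A(0)+i)^{-1}$ is strongly measurable with locally integrable norm, and $A(t)w-A(s)w=\int_s^tA'(r)w\,dr$ for all $w\in W$.

\begin{thm}\label{t:int}
Let the path be absolutely continuous and satisfy Assumption \ref{a:main}(1).
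\begin{enumerate}
\item[(a)] Let $m>0$ be real and suppose that $\int_\R\|A'(t)(1+A(t)^2)^{-m-1/2}\|_1\,dt<\infty$. Then for all $\la>0$
\begin{multline*}
\Tr\big((\la+D_-D_+)^{-m}-(\la+D_+D_-)^{-m}\big)\\
=C_{m+1/2}\int_\R\Tr\big(A'(t)(\la+A(t)^2)^{-m-1/2}\big)\,dt .
\end{multline*}
\item[(b)] Let $\tau_0>0$ and suppose that $\int_\R\|(A(t)+i)^{-1}A'(t)e^{-\tau_0A(t)^2}\|_1\,dt<\infty$. Then for all $\tau>\tau_0$
\[
\Tr\big(e^{-\tau D_-D_+}-e^{-\tau D_+D_-}\big)=\sqrt{\frac\tau\pi}\int_\R\Tr\big(e^{-\tau A(t)^2/2}A'(t)e^{-\tau A(t)^2/2}\big)\,dt .
\]
\end{enumerate}
In both cases Assumption \ref{a:main}(2) holds, and the operator on the left is trace class.
\end{thm}

For the paths of \cite{CGK} the hypotheses can be checked without following the path.

\begin{thm}\label{t:model}
Let $D_2$ be selfadjoint, let $B$ be symmetric on $W=\dom D_2$, and let $J\ni0$ be a compact interval such that $D_2+rB$ is selfadjoint on $W$ for all $r\in J$. Let $h:\R\to J$ be absolutely continuous with $h'\in L^1(\R)$ and limits $h_\pm$. Put $A(t)=D_2+h(t)B$.
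\begin{enumerate}
\item[(a)] If $m>0$ is real and $B(1+D_2^2)^{-m-1/2}$ is trace class, then for every $\la>0$ the difference in \eqref{e:cgk} is trace class and \eqref{e:cgk} holds.
\item[(b)] If $h_+\neq h_-$, then Assumption \ref{a:main} holds if and only if $\phi(A_+)-\phi(A_-)$ is trace class for all $\phi\in C_c^\infty(\R)$.
\end{enumerate}
\end{thm}

\begin{remark}
Under \eqref{e:p0}, part (a) gives \eqref{e:cgk} for all real $m>\max\{0,(p_0-1)/2\}$, with no commutator condition and with $B$ possibly unbounded. This range is optimal (Example \ref{x:range}). Part (b) says that, for these paths, Pushnitski's formula holds as soon as the asymptotes have a spectral shift function at all.

The assumptions of \cite{FK} imply Assumption \ref{a:main}(1). They also imply the hypothesis of Theorem \ref{t:int}(b) for every $\tau_0>0$, because they make $(A(t)+i)^{-1}\langle A_-\rangle^{1/2}$ and $\langle A_-\rangle^{\alpha-1/2}e^{-\tau_0A(t)^2}$ uniformly bounded, so that \eqref{e:fk} applies.

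Assumption \ref{a:main}(1) cannot be weakened to strong continuity on $W$ together with norm continuity of the resolvent (Example \ref{x:cont}). We do not claim that Assumption \ref{a:main}(2) is necessary for the trace class property in Theorem \ref{t:local}.
\end{remark}

\section{Preliminaries}\label{s:pre}

We write $\|\cdot\|=\|\cdot\|_\infty$ for the operator norm. An estimate containing $\|\cdot\|_*$ is asserted for both $*=1$ and $*=\infty$. The trace norm is infinite off the trace class, and it is lower semicontinuous under norm convergence. The notation $X\equiv Y$ means that $X-Y$ is trace class. If $[X,Y]$ is trace class, then $\Tr[X,Y]$ is unchanged when trace class operators are added to $X$ and $Y$.

We use the Helffer--Sj\"ostrand formula \cite[Section 2.2]{Da} in the following form. If $F\in C^\infty(\R)$ is supported in $[-1,1]$, there is a complex measure $\nu_F$ on $\{z\notin\R:|z|\le2\}$ such that, for every selfadjoint $S$,
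\begin{equation}\label{e:hs}
F(S)=\int(S-z)^{-1}\,d\nu_F(z),\qquad\int|\im z|^{-5}\,d|\nu_F|(z)\le C\|F\|_{C^6} .
\end{equation}
Other compact supports are handled by dilation.

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put
\[
Q:=\begin{pmatrix}0&D_-\\D_+&0\end{pmatrix}=\sigma_1\bA+\sigma_2p\qquad\text{on }\cW\oplus\cW .
\]

\begin{prop}\label{p:sa}
Under Assumption \ref{a:main}(1) the operator $Q$ is selfadjoint. For every $\ep>0$ there is a $\mu>0$ such that
\begin{equation}\label{e:ell}
\|\bA u\|^2+\|pu\|^2\le(1+\ep)^2\big(\|Qu\|^2+\mu^2\|u\|^2\big),\qquad u\in\dom Q .
\end{equation}
\end{prop}

\begin{proof}
Choose $\delta$ so that $\omega:=\omega(\delta)<1$ and $(1+\omega)/(1-\omega)\le1+\ep$. Let $\chi_j$, $j\in\Z$, be the translates by $j\delta$ of a real test function supported in $[-\delta,\delta]$, chosen so that $\sum\chi_j^2=1$. Let $A_j(t)$ be equal to $A(t)$ for $|t-j\delta|\le\delta$ and to $A(j\delta)$ otherwise.

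By the spectral theorem, $Q_j^0:=\sigma_1A(j\delta)+\sigma_2p$ is selfadjoint on $\dom A(j\delta)\cap\dom p$, and
\[
\|(Q_j^0+i)v\|^2=\|A(j\delta)v\|^2+\|pv\|^2+\|v\|^2 .
\]
Hence $\|(\bA_j-A(j\delta))v\|\le\omega\|(Q_j^0+i)v\|$. By the Kato--Rellich theorem, $Q_j:=\sigma_1\bA_j+\sigma_2p$ is selfadjoint on the same domain, and
\begin{equation}\label{e:ellj}
\big(\|\bA_jv\|^2+\|pv\|^2\big)^{1/2}\le(1+\omega)\|(Q_j^0+i)v\|\le(1+\ep)\|(Q_j+i)v\| .
\end{equation}

The operator $Q$ is symmetric. Let $u\in\dom Q^*$. For $v\in\dom Q_j$ we have $\chi_jv\in\dom Q$ and $\chi_jQ_jv=Q\chi_jv+i\sigma_2\chi_j'v$. It follows that $\chi_ju\in\dom Q_j$, with $Q_j\chi_ju=\chi_jQ^*u-i\sigma_2\chi_j'u$. Square \eqref{e:ellj} for $v=\chi_ju$ and sum over $j$. The cross terms vanish since $\sum\chi_j\chi_j'=0$. We obtain $u\in\dom Q$ and \eqref{e:ell}, with $\mu^2=1+\sup\sum_j(\chi_j')^2$.
\end{proof}

For a bounded norm continuous map $\Phi:\R\to\sL(H)$, viewed as an operator on $\cH$, put
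\[
[\Phi]_*:=\big\|[(p+i)^{-1},\Phi]\big\|_* .
\]
If $K$ and $L$ are bounded operators with range in $\dom p$, we write $K^*[p,\Phi]L$ for the bounded operator $(pK)^*\Phi L-K^*\Phi pL$.

\begin{lemma}\label{l:comm}
We have $[\Phi]_1\le\Var\Phi$ and $[\Phi]_\infty\le2\sup_{|t-s|\le1}\|\Phi(t)-\Phi(s)\|$. Moreover,
\[
\|K^*[p,\Phi]L\|_*\le\|(p+i)K\|\,\|(p+i)L\|\,[\Phi]_* .
\]
\end{lemma}

\begin{proof}
The last estimate follows from $K^*[p,\Phi]L=-((p-i)K)^*[(p+i)^{-1},\Phi](p+i)L$. Next,
\[
\big([(p+i)^{-1},\Phi]u\big)(t)=-i\int_0^\infty e^{-s}\big(\Phi(t+s)-\Phi(t)\big)u(t+s)\,ds .
\]
This gives the bound on $[\Phi]_\infty$. It also shows that the commutator of $(p+i)^{-1}$ with $1_{[a,\infty)}$ on $L^2(\R)$ has rank one and norm $1/2$. If $\Var\Phi<\infty$, then $\Phi$ is a uniform limit of step functions $\Phi(t_0)+\sum_j1_{[t_j,\infty)}(\Phi(t_j)-\Phi(t_{j-1}))$. Lower semicontinuity gives the bound on $[\Phi]_1$.
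\end{proof}

The next lemma will replace all regularity assumptions on the path. It is a version of the argument of Davis and Kahan \cite{DK} for separated spectra. On $\cH\oplus\cH$ it will be combined with Lemma \ref{l:comm}, where the matrix factor only changes the constants.

\begin{lemma}\label{l:gap}
Let $S$ be selfadjoint, $\ep>0$, $R=(S+i\ep)^{-1}$ and $E=1_{[-1,1]}(S)$. Let $X$ be bounded and let $\Pi$ be an orthogonal projection with $\Pi X=X$. If $\beta:=(1+\ep^2)^{1/2}\|\Pi R\|<1$, then
\[
\|XE\|_*\le(1+\ep^2)^{1/2}(1-\beta)^{-1}\|[X,R]\|_* .
\]
\end{lemma}

\begin{proof}
Put $M=(S+i\ep)E$. Then $E=RM$, $M=EM$ and $\|M\|\le(1+\ep^2)^{1/2}$. We have
\[
XE=\Pi XRM=(\Pi R)(XE)M+\Pi[X,R]M .
\]
Iteration gives $XE=\sum_{n\ge0}(\Pi R)^n\Pi[X,R]M^{n+1}$, and the estimate follows.
\end{proof}

\section{Rescaling and the spectral shift function}\label{s:res}

From here to the end of Section \ref{s:loc}, Assumption \ref{a:main} is in force.

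\emph{In this Section we encode a bounded part of the spectrum of $A(t)$ in a slowly varying unitary, and use that unitary to construct $\xi$.}

Fix $\kappa>1$ and a smooth function $\theta:\R\to[-\pi,\pi]$ with $\theta(x)=\pm\pi$ for $\pm x\ge\kappa$ and $\theta'>0$ on $(-\kappa,\kappa)$. For $\rho\ge1$ define
\[
A_\rho(t):=\rho^{-1}A(t/\rho),\qquad U_\rho(t):=e^{i\theta(A_\rho(t))},
\]
\[
V(\rho):=\Var U_\rho,\qquad\eta(\rho):=\sup_{|t-s|\le1}\|U_\rho(t)-U_\rho(s)\| .
\]
Since $e^{i\theta}+1$ is a test function, $V(\rho)$ is finite. A unitary dilation of $\cH$ carries $Q/\rho$ to the operator $Q$ of the path $A_\rho$.

\begin{lemma}\label{l:eta}
Each $U_\rho$ is uniformly continuous in norm, and $\eta(\rho)\to0$ as $\rho\to\infty$.
\end{lemma}

\begin{proof}
The resolvent identity and the bound $\|(A(s)+i)(A(s)+i\rho)^{-1}\|\le1$ give
\[
\|(A_\rho(t)+i)^{-1}-(A_\rho(s)+i)^{-1}\|\le\omega(|t-s|/\rho).
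\]
Now approximate $e^{i\theta(x)}$ uniformly by polynomials in $(x\pm i)^{-1}$.
\end{proof}

We use the angle $\vartheta\in[-\pi,\pi]$ as coordinate on the circle $\T$.

\begin{prop}\label{p:xi}
There is a unique $\xi\in L^1_{\rm loc}(\R)$ satisfying \eqref{e:xi}. Let $U=U_\rho$ and define $\xi_U$ on $\T$ by $\xi_U(\theta(x))=\xi(\rho x)$ for $|x|<\kappa$. Then
\begin{equation}\label{e:cn}
c_n:=\int_\T e^{in\vartheta}\xi_U(\vartheta)\,d\vartheta=-i\int_\R\Tr\big(U^{n-1}\,dU\big),\qquad n\in\Z .
\end{equation}
Furthermore, $\int_{-\rho}^\rho|\xi|\,dx\le C\rho V(\rho)$ with $C$ independent of $\rho$.
\end{prop}

\begin{proof}
The path $U$ is continuous and has finite variation. Hence it has limits $U_\pm$ with $U_+\equiv U_-$, and
\[
\Lambda(G):=-i\int_\R\Tr\big(G(U)U^{-1}\,dU\big),\qquad G\in C(\T),
\]
is a well defined Stieltjes integral with $|\Lambda(G)|\le V(\rho)\sup|G|$.

An increment $\Delta$ of $U$ produces an increment of $U^n$ which is given by the Leibniz rule, up to an error of trace norm $O(\|\Delta\|\,\|\Delta\|_1)$. The errors disappear as the partition is refined. So cyclicity of the trace gives $\int\Tr(G(U)\,d(U^n))=n\int\Tr(G(U)U^{n-1}dU)$. Since $\Var(U^n)\le|n|V(\rho)$, we may sum Fourier series and obtain
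\begin{equation}\label{e:chain}
\int_\R\Tr\big(G(U)\,d\Psi(U)\big)=\Lambda(G\,\partial_\vartheta\Psi),\qquad\Psi\in C^\infty(\T).
\end{equation}
In particular, $in\Lambda(e^{in\vartheta})=\Tr(U_+^n-U_-^n)$.

Krein's theorem for unitary operators with trace class difference \cite[Chapter 8]{Ya} provides $\xi_K\in L^1(\T)$ with $\Tr(U_+^n-U_-^n)=in\int e^{in\vartheta}\xi_K\,d\vartheta$ for all $n\in\Z$. Thus the measures $\Lambda$ and $\xi_K\,d\vartheta$ have the same Fourier coefficients for $n\ne0$. It follows that $\Lambda$ has a density $\xi_U$, and $\|\xi_U\|_{L^1}\le V(\rho)$.

By \eqref{e:chain}, the function $\xi(x)=\xi_U(\theta(x/\rho))$ satisfies \eqref{e:xi} for $g,\phi\in C_c^\infty(-\kappa\rho,\kappa\rho)$. Taking $\phi'=1$ on the support of $g$ shows that this property determines $\xi$ on $(-\kappa\rho,\kappa\rho)$. Hence the definitions for different $\rho$ and $\kappa$ agree. The last estimate holds because $\theta'$ has a positive minimum on $[-1,1]$.
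\end{proof}

The case $G=1$ of \eqref{e:chain} is the formula for $\Tr(\phi(A_+)-\phi(A_-))$ stated in the introduction. The path $A_\rho$ has the spectral shift function $\xi(\rho\,\cdot)$. Therefore \eqref{e:local} for $A$ and $f$ is equivalent to \eqref{e:local} for $A_\rho$ and $f(\rho^2\,\cdot)$.

\section{Existence of the trace}\label{s:exi}

\emph{We now show that a compactly supported function of $Q$ agrees, modulo the trace class, with the operator obtained by freezing the coefficients.}

Choose $\kappa_1\in(1,\kappa)$, a real $\phi\in C_c^\infty(-\kappa,\kappa)$ equal to $1$ on $[-\kappa_1,\kappa_1]$, and an $\ep>0$ with $(1+\ep)(1+\ep^2)^{1/2}<\kappa_1$. Passing from $A$ to $A_\rho$ replaces $\mu$ by $\mu/\rho$ in \eqref{e:ell}. So there is a $\rho_0\ge1$ such that, for the path $A_\rho$ with $\rho\ge\rho_0$,
\begin{equation}\label{e:ellr}
\|\bA u\|^2+\|pu\|^2\le(1+\ep)^2\|(Q+i\ep)u\|^2,\qquad u\in\dom Q .
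\end{equation}
Until the end of Section \ref{s:loc}, except in Corollary \ref{c:est}, the symbols $\bA$, $Q$, $D_\pm$, $U$ and $\xi$ refer to such a rescaled path. Constants $C$ are independent of $\rho$.

Let $a(\vartheta,y)=\sum_ne^{in\vartheta}a_n(y)$ be a continuous scalar or matrix valued function on $\T\times\R$ with $\sum_n\sup|a_n|<\infty$. We define
\[
\Op(a):=\sum_{n\in\Z}U^na_n(p).
\]
The substitution $\vartheta=\theta(x)$ identifies $(-\kappa,\kappa)$ with $\T$ minus a point. A smooth function of $(x,y)$ which vanishes for $x$ outside a compact subset of $(-\kappa,\kappa)$ thereby becomes a smooth function on $\T\times\R$. For $\psi\in C_c^\infty(-\kappa,\kappa)$ we have $\Op(\psi)=\psi(\bA)$ and $\psi(\bA)\Op(a)=\Op(\psi a)$. Put
\[
q(x,y):=\sigma_1x+\sigma_2y .
\]

\begin{prop}\label{p:frozen}
Let $F\in C^\infty(\R)$ be supported in $[-1,1]$. Then
\[
\|F(Q)-\Op(F(q))\|_*\le C\|F\|_{C^6}[U]_* .
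\]
Here $[U]_1\le V(\rho)$ and $[U]_\infty\le2\eta(\rho)$.
\end{prop}

\begin{proof}
The last statement is Lemma \ref{l:comm}. We also note that $[U^n]_*\le|n|[U]_*$, and consequently $[\phi(\bA)]_*\le C[U]_*$.

We first estimate $F(Q)(1-\phi(\bA))$. Apply Lemma \ref{l:gap} with $S=Q$, $X=1-\phi(\bA)$, and $\Pi$ the spectral projection of $|\bA|$ for $[\kappa_1,\infty)$. By \eqref{e:ellr} we have $\|\Pi R\|\le(1+\ep)/\kappa_1$, so $\beta$ is at most a constant smaller than $1$. Since $\phi(\bA)$ commutes with $\sigma_1\bA$, we have $[X,R]=-R[p,\phi(\bA)]\sigma_2R$. By \eqref{e:ellr} and Lemma \ref{l:comm}, this has $*$-norm at most $C[U]_*$. Taking adjoints in Lemma \ref{l:gap} gives
\begin{equation}\label{e:high}
\|F(Q)(1-\phi(\bA))\|_*\le C\sup|F|\,[U]_* .
\end{equation}

Next let $z\notin\R$ with $|z|\le2$, and put $R_z=(Q-z)^{-1}$ and $a^z=\phi(x)(q-z)^{-1}$. The eigenvalues of $q$ are $\pm\sqrt{x^2+y^2}$, so $\|(q-z)^{-1}\|\le C(1+|y|)^{-1}|\im z|^{-1}$. Three integrations by parts in $\vartheta$ give
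\[
(1+|y|)\,\|a_n^z(y)\|\le C(1+|n|)^{-3}|\im z|^{-4} .
\]
If $\psi\in C_c^\infty(-\kappa,\kappa)$ equals $1$ on the support of $\phi$, then $\Op(a^z)=\psi(\bA)\Op(a^z)$. Hence $\Op(a^z)$ has range in $\dom\bA$, and $\bA\Op(a^z)=\Op(xa^z)$. Now use the identity
\[
1=\big((\sigma_1\bA-\bar z)R_{\bar z}\big)^*+(pR_{\bar z})^*\sigma_2
\]
together with $(q-z)a^z=\phi$. This gives
\[
\Op(a^z)=R_z\phi(\bA)+\sum_nR_z[p,U^n]\sigma_2a_n^z(p).
\]
By \eqref{e:ellr} we have $\|(p+i)R_{\bar z}\|\le C|\im z|^{-1}$. So Lemma \ref{l:comm} bounds the $*$-norm of the sum by $C|\im z|^{-5}[U]_*$. Integrating against $\nu_F$ and using $\phi F(q)=F(q)$, we obtain
\[
\|\Op(F(q))-F(Q)\phi(\bA)\|_*\le C\|F\|_{C^6}[U]_* .
\]
Together with \eqref{e:high}, this proves the proposition.
\end{proof}

\begin{cor}\label{c:est}
Let $\rho\ge\rho_0$ and let $f\in C^\infty[0,\infty)$ vanish on $[\rho^2,\infty)$. For the original path,
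\[
\|f(D_-D_+)-f(D_+D_-)\|_1\le C\|f(\rho^2\,\cdot)\|_{C^6[0,1]}V(\rho).
\]
\end{cor}

\begin{proof}
Take $F(s)=f(\rho^2s^2)$. Then $F(q)$ is a scalar, so the two diagonal entries of $\Op(F(q))$ are equal. The diagonal entries of $F(Q)$ are carried by the dilation to $f(D_-D_+)$ and $f(D_+D_-)$.
\end{proof}

\section{Traces of commutators}\label{s:com}

\emph{The goal of this Section is a formula of Helton--Howe type in which $\xi$ is the principal function.} We need it for symbols which do not decay in $y$, and for this reason we first smooth the path $U$.

Let $\rho$ be so large that $\eta=\eta(\rho)\le1/2$. Define $K_j:=\log(U(j)^{-1}U(j+1))$ by the power series. These operators are skewadjoint, with $\|K_j\|\le2\eta$ and $\sum_j\|K_j\|_1\le2V(\rho)$. Fix a smooth $\varsigma:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$, and put
\[
\tU(t):=U(j)\exp\big(\varsigma(t-j)K_j\big),\qquad j\le t\le j+1 .
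\]
This is a smooth unitary path which agrees with $U$ on $\Z$. We have $\|\tU-U\|+\|\tU'\|\le C\eta$. On $[j,j+1]$ each derivative of $\tU$ has trace norm $O(\|K_j\|_1)$. Moreover,
\begin{equation}\label{e:cnt}
-i\int_\R\Tr(\tU^{n-1}\tU')\,dt=c_n,\qquad n\in\Z .
\end{equation}
For $n\ne0$ both sides equal $\Tr(U_+^n-U_-^n)/in$. For $n=0$, put $Z(t)=U(j)^{-1}U(t)$ on $[j,j+1]$. The Leibniz rule applied to the power series gives $\Tr(U^{-1}dU)=d\Tr\log Z$. So by \eqref{e:cn} both sides equal $-i\sum_j\Tr K_j$.

\begin{lemma}\label{l:kernel}
Let $\chi,\chi_1$ be smooth functions on $\R$ with compactly supported derivatives, and let $k,n\in\Z$. Then
\[
\|[\chi(p),\tU^n]\|_1\le C_\chi|n|V(\rho),\qquad\|[\chi(p),\tU^n]\|\le C_\chi|n|\eta,
\]
where $C_\chi$ is a constant times a $C^N$ norm of $\chi'$, as long as the support of $\chi'$ stays in a fixed compact set. Furthermore,
\[
\Tr\big(\tU^k[\chi(p),\tU^n]\big)=\frac{nc_{k+n}}{2\pi}\int_\R\chi'\,dy,\qquad
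\Tr\big([\chi(p),\tU^n]\chi_1(p)\big)=\frac{nc_n}{2\pi}\int_\R\chi'\chi_1\,dy .
\]
\end{lemma}

\begin{proof}
Let $\Phi$ be smooth with bounded derivatives, and put $b(t)=\frac1{2\pi}\int e^{ity}\chi'(y)\,dy$. The commutator $[\chi(p),\Phi]$ has the integral kernel
\begin{equation}\label{e:ker}
-i\,b(t-s)\int_0^1\Phi'(t+r(s-t))\,dr .
\end{equation}
Its norm is therefore at most $\|b\|_{L^1}\sup\|\Phi'\|$. This proves the second estimate.

Write $\tU^n=U_-^n+\sum_j\Phi_j$, where $\Phi_j$ vanishes on $(-\infty,j]$ and $\Phi_j'=1_{[j,j+1]}(\tU^n)'$. For $\Phi=\Phi_j$ the kernel \eqref{e:ker} vanishes unless $|t-j|,|s-j|\le|t-s|+1$. It is thus a Schwartz function of $(t-j,s-j)$ with values in $\sL^1(H)$, and its seminorms are $O(\|K_j\|_1)$. Expansion in Hermite functions shows that such a kernel defines a trace class operator, whose trace norm is bounded by a Schwartz seminorm and whose trace is the integral over the diagonal. Summing over $j$ proves the first estimate for $n=1$, and the Leibniz rule extends it to all $n$.

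Integration over the diagonal gives
\[
\Tr\big(\tU^k[\chi(p),\Phi_j]\big)=\frac1{2\pi i}\int\chi'\,dy\int\Tr(\tU^k\Phi_j')\,dt .
\]
After Fourier transformation, $[\chi(p),\Phi_j]$ has the Schwartz kernel
\[
\frac1{2\pi i}\,\frac{\chi(y)-\chi(y')}{y-y'}\int e^{-it(y-y')}\Phi_j'(t)\,dt .
\]
Hence $\Tr([\chi(p),\Phi_j]\chi_1(p))=\frac1{2\pi i}\int\chi'\chi_1\,dy\int\Tr\Phi_j'\,dt$. Sum both identities over $j$ and use \eqref{e:cnt}.
\end{proof}

Let $\cS$ be the $*$-algebra of smooth functions $a$ on $\T\times\R$ such that $\partial_ya$ has compact support. For $a\in\cS$ put $\tOp(a):=\sum_n\tU^na_n(p)$. We call an operator depending on $\rho$ \emph{negligible} if it is trace class and its operator norm is at most $C\eta(\rho)$.

\begin{prop}\label{p:hh}
Let $a,b\in\cS$. The operators $\tOp(a)\tOp(b)-\tOp(ab)$ and $\tOp(a)^*-\tOp(\bar a)$ are negligible. If $a$ has compact support, then so is $\Op(a)-\tOp(a)$. With the orientation $d\vartheta\wedge dy$,
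\begin{equation}\label{e:hh}
\Tr\big[\tOp(a),\tOp(b)\big]=\frac i{2\pi}\int_{\T\times\R}\xi_U\,da\wedge db .
\end{equation}
\end{prop}

\begin{proof}
The first two operators are $\sum_{k,n}\tU^k[a_k(p),\tU^n]b_n(p)$ and $\sum_n[\overline{a_n}(p),\tU^{-n}]$. The Fourier coefficients decrease rapidly in every $C^N$ norm, so Lemma \ref{l:kernel} applies.

The third operator is $\sum_n\Psi_na_n(p)$ with $\Psi_n=U^n-\tU^n$. We have $\|\Psi_n\|\le C|n|\eta$, which gives the bound on the operator norm. The function $\Psi_n$ vanishes on $\Z$ and has variation at most $C|n|V(\rho)$. It is therefore a uniform limit of step functions $\sum_l1_{I_l}\Delta_l$, where the $I_l$ are intervals of length at most $1$ and $\sum_l\|\Delta_l\|_1\le C|n|V(\rho)$. On $L^2(\R)$ the trace norm of $1_{I_l}a_n(p)$ is bounded by a constant times a $C^N$ norm of $a_n$. Indeed, replacing $1_{I_l}$ by a larger smooth cutoff produces a Schwartz kernel. Hence $\sum_n\|\Psi_na_n(p)\|_1<\infty$.

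By Lemma \ref{l:kernel} it suffices to prove \eqref{e:hh} for $a=e^{ik\vartheta}\chi_1(y)$ and $b=e^{in\vartheta}\chi_2(y)$. We apply the identity $[X,YZ]=[XY,Z]+[ZX,Y]$ with $X=\tU^k\chi_1(p)$, $Y=\tU^n$ and $Z=\chi_2(p)$. Since $XY\equiv\tU^{k+n}\chi_1(p)$ and $ZX\equiv\tU^k(\chi_1\chi_2)(p)$, we find
\begin{align*}
\Tr[X,YZ]&=-\Tr\big([\chi_2(p),\tU^{k+n}]\chi_1(p)\big)+\Tr\big(\tU^k[(\chi_1\chi_2)(p),\tU^n]\big)\\
&=\frac{c_{k+n}}{2\pi}\int_\R(n\chi_1'\chi_2-k\chi_1\chi_2')\,dy .
\end{align*}
This is the right hand side of \eqref{e:hh}.
\end{proof}

\section{The local trace formula}\label{s:loc}

\emph{We now prove Theorem \ref{t:local}.} The trace class property is contained in Corollary \ref{c:est}, so it remains to verify \eqref{e:local}. Put $\zeta=x+iy$. Propositions \ref{p:frozen} and \ref{p:hh} show that
\begin{equation}\label{e:neg}
F(Q)-\tOp(F(q))\ \text{ is negligible}
\end{equation}
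for each fixed smooth $F$ supported in $[-1,1]$. Since $\theta$ is increasing, the right hand side of \eqref{e:hh} equals $\frac i{2\pi}\int\xi(x)\,da\wedge db$, taken over $(-\kappa,\kappa)\times\R$.

\begin{lemma}\label{l:zero}
Formula \eqref{e:local} holds for the rescaled path if $f\in C^\infty[0,\infty)$ vanishes on $[1/2,\infty)$ and $f(0)=0$.
\end{lemma}

\begin{proof}
Write $f(s)=sg(s)$, and choose a smooth $g_1$ equal to $1$ on $[0,3/4]$ and to $0$ on $[1,\infty)$. Put $X=D_-g_1(D_+D_-)$ and $Y=D_+g(D_-D_+)$. These are entries of $Qg_1(Q^2)$ and $Qg(Q^2)$, and
\[
[X,Y]=f(D_-D_+)-f(D_+D_-).
\]
By \eqref{e:neg} we have $X\equiv\tOp(a)$ and $Y\equiv\tOp(b)$, where $a=\bar\zeta g_1(|\zeta|^2)$ and $b=\zeta g(|\zeta|^2)$. Near the support of $b$ we have $a=\bar\zeta$. Hence
\[
da\wedge db=\partial_\zeta b\,d\bar\zeta\wedge d\zeta=2if'(|\zeta|^2)\,dx\wedge dy,
\]
and \eqref{e:hh} gives the claim.
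\end{proof}

It remains to treat one function which does not vanish at the origin. Fix a smooth $\gamma:[0,\infty)\to[0,\pi/2]$ equal to $0$ near $0$ and to $\pi/2$ on $[1/2,\infty)$, and put $f_0=\cos^2\gamma$.

\begin{lemma}\label{l:bott}
If $\rho$ is sufficiently large, then \eqref{e:local} holds for the rescaled path and $f=f_0$.
\end{lemma}

\begin{proof}
Let $g(s)=s^{-1/2}\cos\gamma(s)\sin\gamma(s)$ and $e_\infty=(1-\sigma_3)/2$. Define
\[
P:=e_\infty+\sigma_3f_0(Q^2)+Qg(Q^2),\qquad e:=e_\infty+\sigma_3f_0(|\zeta|^2)+q\,g(|\zeta|^2).
\]
Since $\sigma_3$ anticommutes with $Q$, we have $(2P-1)^2=1$. So $P$ is an orthogonal projection, and
\[
P_{11}+P_{22}-1=f_0(D_-D_+)-f_0(D_+D_-).
\]
The symbol $e$ has entries in $\cS$, and $P-\tOp(e)$ is negligible by \eqref{e:neg}. On $\R^2$ we have $e=v_0v_0^*$, where
\[
v_0=\begin{pmatrix}\cos\gamma(|\zeta|^2)\\ \sin\gamma(|\zeta|^2)\,\zeta/|\zeta|\end{pmatrix}.
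\]

The entries of $v_0$ are not both in $\cS$, so we change its phase by parallel transport. Let $v=(v_1,v_2)^{\sf T}$ be the solution on $\T\times\R$ of
\[
\partial_yv=[\partial_ye,e]\,v,\qquad v=(0,1)^{\sf T}\ \text{ for }y\le-1 .
\]
Then $v_1,v_2\in\cS$. The matrix $[\partial_ye,e]$ is skewadjoint, so $|v|=1$. The vector $w=(1-e)v$ satisfies $\partial_yw=-(\partial_ye)w$, so it vanishes. Thus $e=vv^*$. The symbol $v$ does not depend on $\rho$.

Put $T_j=\tOp(v_j)$ and $T=(T_1,T_2)^{\sf T}:\cH\to\cH\oplus\cH$. By Proposition \ref{p:hh}, both $T^*T-1$ and $TT^*-P$ are negligible. By Lemma \ref{l:eta}, for large $\rho$ the operator $T^*T$ is invertible, and the projection $P':=T(T^*T)^{-1}T^*$ satisfies
\[
P'\equiv P,\qquad\|P'-P\|<1 .
\]
Then $Z:=1+(P'-P)(2P-1)$ is invertible, $Z\equiv1$, and $ZP=P'Z$. Consequently $\Tr(P'-P)=\Tr[Z-1,PZ^{-1}]=0$. On the other hand,
\[
P'_{11}+P'_{22}-1=\sum_{j=1}^2\big[T_j,(T^*T)^{-1}T_j^*\big],\qquad(T^*T)^{-1}T_j^*\equiv\tOp(\bar v_j).
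\]
Formula \eqref{e:hh} now gives
\[
\Tr\big(f_0(D_-D_+)-f_0(D_+D_-)\big)=\frac i{2\pi}\int\xi(x)\sum_jdv_j\wedge d\bar v_j .
\]
On $(-\kappa,\kappa)\times\R$ we have $v=e^{i\alpha}v_0$ for a smooth real function $\alpha$. Hence
\[
\sum_jv_j\,d\bar v_j=-i\,d\alpha-i\big(1-f_0(|\zeta|^2)\big)\,d\arg\zeta .
\]
The exterior derivative of this form is $2if_0'(|\zeta|^2)\,dx\wedge dy$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}]
Choose $\rho$ so large that both lemmas apply and $f(\rho^2s)=0$ for $s\ge1/2$. Apply Lemma \ref{l:bott} to $f_0$ and Lemma \ref{l:zero} to $f(\rho^2\,\cdot)-f(0)f_0$. This gives \eqref{e:local} for $A_\rho$ and $f(\rho^2\,\cdot)$, hence for $A$ and $f$.
\end{proof}

\section{The integral trace formula}\label{s:int}

We return to the original path. \emph{In this Section we pass from test functions to powers of the resolvent and to the heat kernel.} Put $\rho_j=\kappa^j\rho_0$. For $f\in C^\infty[0,\infty)$ and $j\ge1$ put
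\[
\|f\|_{(j)}:=\max_{0\le k\le6}\ \sup\big\{s^k|f^{(k)}(s)|:\rho_{j-2}^2\le s\le\rho_j^2\big\}.
\]

\begin{prop}\label{p:sum}
Under Assumption \ref{a:main}, let $f\in C^\infty[0,\infty)$ be bounded and suppose that $\sum_j\|f\|_{(j)}V(\rho_j)<\infty$. Then $f(D_-D_+)-f(D_+D_-)$ is trace class, and \eqref{e:local} holds with an absolutely convergent integral.
\end{prop}

\begin{proof}
Choose a smooth $\psi$ equal to $1$ on $[0,\kappa^{-2}]$ and to $0$ on $[1,\infty)$. Then $f$ is the sum of $f(s)\psi(s/\rho_0^2)$ and the functions
\[
f_j(s)=f(s)\big(\psi(s/\rho_j^2)-\psi(s/\rho_{j-1}^2)\big),\qquad j\ge1 .
\]
The partial sums converge pointwise and boundedly, so the corresponding operators converge strongly. The function $f_j$ is supported in $[\rho_{j-2}^2,\rho_j^2]$, and $\|f_j(\rho_j^2\,\cdot)\|_{C^6}\le C\|f\|_{(j)}$. By Corollary \ref{c:est} and Proposition \ref{p:xi},
\[
\|f_j(D_-D_+)-f_j(D_+D_-)\|_1+\iint|f_j'(x^2+y^2)\,\xi(x)|\,dx\,dy\le C\|f\|_{(j)}V(\rho_j).
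\]
We may therefore apply Theorem \ref{t:local} to each term and sum.
\end{proof}

\begin{lemma}\label{l:der}
Let the path be absolutely continuous and satisfy Assumption \ref{a:main}(1). Suppose that for all $\rho\ge1$
\[
N(\rho):=\int_\R\big\|(A(t)+i\rho)^{-1}A'(t)\,1_{[-\kappa^2\rho,\kappa^2\rho]}(A(t))\big\|_1\,dt<\infty .
\]
Then Assumption \ref{a:main}(2) holds, $V(\rho)\le CN(\rho)$, and
\begin{equation}\label{e:bs}
\int_\R g_1g_2\,\xi\,dx=\int_\R\Tr\big(g_1(A(t))A'(t)g_2(A(t))\big)\,dt,\qquad g_1,g_2\in C_c^\infty(\R).
\end{equation}
\end{lemma}

\begin{proof}
Put $S=A(t)/\rho$, $S'=A'(t)/\rho$, $R_z=(S-z)^{-1}$ and $E=1_{[-\kappa^2,\kappa^2]}(S)$. The resolvent identity, summed over fine partitions, shows that $R_z$ is a strong indefinite integral of $-R_zS'R_z$. Hence, for a test function $\phi$, the operator $\Phi=\phi(S)$ is a strong indefinite integral of
\[
\Phi'=-\int R_zS'R_z\,d\nu_\phi(z).
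\]
Let $\phi$ be supported in $[-\kappa,\kappa]$. Choose $\psi\in C_c^\infty(-\kappa^2,\kappa^2)$ equal to $1$ on $[-\kappa,\kappa]$, and put $\Psi=\psi(S)$. Since $\Phi=\Phi\Psi$, we have
\[
\Phi'=\Phi'\Psi+\Phi\Psi'=\Phi'E\Psi+\Phi E\Psi'
\]
almost everywhere. The operators $R_zS'R_zE$ and $ER_zS'R_z$ have trace norm at most $C|\im z|^{-2}\|(S+i)^{-1}S'E\|_1$; for the second one, take adjoints and use the symmetry of $S'$. Therefore $\Var\Phi\le\int\|\Phi'\|_1\,dt\le C_\phi N(\rho)$. This proves the first two assertions.

The same formula for $\Phi'$, with $\rho=1$ and any test function $\phi$, and cyclicity of the trace give
\[
\Tr\big((g_1g_2)(A)\Phi'\big)=\Tr\big(g_1(A)\Phi'g_2(A)\big)=\Tr\big(g_1(A)A'g_2(A)\phi'(A)\big).
\]
Take $\phi'=1$ on the support of $g_2$, integrate over $t$ and use \eqref{e:xi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:int}]
In both cases $N(\rho)$ is finite for all $\rho$, so Lemma \ref{l:der} applies.

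(a) Take $\kappa=2$ and let $\rho_0$ be a power of $2$. Lemma \ref{l:dyadic}, integrated over $t$, gives $\sum_j\rho_j^{-2m}N(\rho_j)<\infty$. For $f(s)=(\la+s)^{-m}$ we have $\|f\|_{(j)}\le C\rho_j^{-2m}$. So Proposition \ref{p:sum} applies, and integration over $y$ gives
\begin{equation}\label{e:resxi}
\Tr\big((\la+D_-D_+)^{-m}-(\la+D_+D_-)^{-m}\big)=C_{m+1/2}\int_\R\frac{\xi(x)\,dx}{(\la+x^2)^{m+1/2}},
\end{equation}
with an absolutely convergent integral. Let $\chi_n$ be test functions with $0\le\chi_n\le1$ and $\chi_n\to1$ pointwise. Apply \eqref{e:bs} with $g_1=\chi_n$ and $g_2=\chi_n(\la+x^2)^{-m-1/2}$. Dominated convergence on both sides turns \eqref{e:resxi} into the desired formula.

(b) Choose $\kappa>1$ with $\kappa^8\tau_0<\tau$. We have $N(\rho)\le Ce^{\tau_0\kappa^4\rho^2}$. For $f(s)=e^{-\tau s}$ we have $\|f\|_{(j)}\le C\rho_j^{12}e^{-\tau\kappa^{-4}\rho_j^2}$. So Proposition \ref{p:sum} gives
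\begin{equation}\label{e:heatxi}
\Tr\big(e^{-\tau D_-D_+}-e^{-\tau D_+D_-}\big)=\sqrt{\frac\tau\pi}\int_\R e^{-\tau x^2}\xi(x)\,dx,
\end{equation}
again with absolute convergence. Let $\iota(t)$ be the integrand in the hypothesis, and let $E_k=1_{[k,k+1)}(|A(t)|)$. For $0\le k\le l$,
\[
\|E_kA'E_l\|_1=\|E_lA'E_k\|_1\le(l+2)e^{\tau_0(k+1)^2}\iota(t).
\]
Since $\tau>\tau_0$, summation over $k$ and $l$ gives $\|e^{-\tau A^2/2}A'e^{-\tau A^2/2}\|_1\le C\iota(t)$. Now apply \eqref{e:bs} with $g_1=g_2=\chi_ne^{-\tau x^2/2}$ and let $n\to\infty$.
\end{proof}

The hypothesis of Theorem \ref{t:int}(a) can also be stated with a fixed reference operator, as is done in \cite{GLMST,CLPS}.

\begin{cor}\label{c:fixed}
Let the path be absolutely continuous with asymptotes $A_\pm$, and let $m>0$. If
\[
\int_\R\Big(\|A'(t)(A_-+i)^{-1}\|+\|A'(t)(1+A_-^2)^{-m-1/2}\|_1\Big)\,dt<\infty,
\]
then the hypothesis and the conclusion of Theorem \ref{t:int}(a) hold.
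\end{cor}

\begin{proof}
The norms $\|(A_-+i)(A(t)+i)^{-1}\|$ are bounded by compactness. The norms $\|(A(t)-A_-)(1+A_-^2)^{-m-1/2}\|_1$ are bounded by the integral above. Apply Lemma \ref{l:pair}(ii) with $S_0=A_-$, $S_1=A(t)$ and $X=A'(t)$, and integrate over $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:model}]
By the closed graph theorem $B$ is $D_2$-bounded. So the path is absolutely continuous and has asymptotes. Put $S_r=D_2+rB$. By compactness there is an $L$ with $\|(S_r+i)(S_{r'}+i)^{-1}\|\le L$ for all $r,r'\in J$.

(a) Lemma \ref{l:pair}(ii) with $X=B$ gives $\sup_{r\in J}\|B(1+S_r^2)^{-m-1/2}\|_1<\infty$. Since $h'\in L^1$, Theorem \ref{t:int}(a) applies. The substitution $r=h(t)$ yields \eqref{e:cgk}.

(b) Necessity is clear. For sufficiency put $\beta_r(\phi)=\|(S_r+i)^{-1}B\phi(S_r)\|_1$. With $\psi(x)=(x+i)\phi(x)$ we have the identity
\begin{equation}\label{e:id}
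(r-r')(S_r+i)^{-1}B\phi(S_{r'})=\phi(S_{r'})-\phi(S_r)-(S_r+i)^{-1}\big(\psi(S_{r'})-\psi(S_r)\big).
\end{equation}
The trace norm of the left hand side is at least $L^{-1}|r-r'|\beta_{r'}(\phi)$. The choice $(r,r')=(h_+,h_-)$ shows that $\beta_{h_-}(\phi)<\infty$ for all test functions $\phi$. Lemma \ref{l:pair}(i) then gives
\[
\|\phi(S_{r'})-\phi(S_{h_-})\|_1\le C_\phi|r'-h_-|,\qquad r'\in J .
\]
Now \eqref{e:id} with $r=h_-$ shows that $\sup_{r'\in J}\beta_{r'}(\phi)<\infty$ for all $\phi$. A second application of Lemma \ref{l:pair}(i) shows that $r\mapsto\phi(S_r)$ is Lipschitz in trace norm on $J$. Hence $\Var\phi(A)\le C_\phi\|h'\|_{L^1}$.
\end{proof}

\section{Consequences and optimality}\label{s:opt}

The formula of \cite{CGPST,CLPS} for the Witten index extends to the present setting.

\begin{cor}
Suppose that $\frac1{2r}\int_{-r}^r\xi\,dx\to w$ as $r\searrow0$. In the situation of Theorem \ref{t:int}(a), the homological index tends to $w$ as $\la\searrow0$. In the situation of Theorem \ref{t:int}(b), the trace tends to $w$ as $\tau\to\infty$.
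\end{cor}

\begin{proof}
By \eqref{e:resxi} and \eqref{e:heatxi}, both quantities have the form $\int k\xi\,dx$, where $k$ is even, decreases on $(0,\infty)$ and has integral $1$. Thus
\[
\int_\R k\xi\,dx=\int_0^\infty\Big(\frac1{2r}\int_{-r}^r\xi\,dx\Big)\big(-2rk'(r)\big)\,dr .
\]
The probability measures $-2rk'(r)\,dr$ concentrate at $0$. For each $\delta>0$ the contribution of $r>\delta$ is at most $k(\delta)\int_{-\delta}^\delta|\xi|\,dx+\int_{|x|>\delta}k|\xi|\,dx$. This tends to $0$ by dominated convergence.
\end{proof}

F\"urst and Kevo point out that for unbounded perturbations the trace need not be determined by the asymptotes. The ambiguity is only an integer.

\begin{cor}
If two paths satisfy Assumption \ref{a:main} and have the same asymptotes, then their functions $\xi$ differ by a constant $n\in\Z$. The traces in \eqref{e:local} differ by $nf(0)$.
\end{cor}

\begin{proof}
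Let $\rho$ be large. The coefficients $c_k$ with $k\ne0$ depend only on $U_\pm$. So does $e^{ic_0}=\prod_j\det e^{K_j}=\det(U_-^{-1}U_+)$. Hence the two functions $\xi_U$ differ by an integer constant. Now let $\rho\to\infty$.
\end{proof}

\begin{example}[The range of $m$ is optimal]\label{x:range}
In Theorem \ref{t:model} let $h_+\ne h_-$, and let $D_2e_n=x_ne_n$ and $Be_n=b_ne_n$ for an orthonormal basis $\{e_n\}$ and a bounded sequence $\{b_n\}$. The difference in \eqref{e:cgk} is then a direct sum. By \eqref{e:cgk} for $H=\mathbb C$, the trace of the $n$th summand has modulus at least $c|b_n|(1+x_n^2)^{-m-1/2}$, with $c>0$ independent of $n$. So the difference is trace class \emph{if and only if} $B(1+D_2^2)^{-m-1/2}$ is trace class. The choice $x_n=n^{1/p_0}$, $b_n=1$ satisfies all the assumptions of \cite{CGK}, and the homological index then exists exactly when $2m+1>p_0$.
\end{example}

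The last example uses the fact that $d/dt+A(t)$ can have a kernel although each $A(t)$ is invertible; compare \cite{AM}.

\begin{example}[Continuity in graph norm is needed]\label{x:cont}
Let $w:\R\to\mathbb C$ be smooth with $|w'|=1$, $w'=1$ on $(-\infty,0]$ and $w'=-1$ on $[1,\infty)$. Regard $u=e^w$ as a curve in $\R^2$. Since $|u'|=|u|$, there is a unique orthogonal reflection $M(t)$ of $\R^2$ with $M(t)u(t)=-u'(t)$. It is smooth in $t$ and constant on each of the two half lines.

Consider $d_\pm=\pm\frac d{dt}+M(t)$ on $L^2(\R,\mathbb C^2)$. The kernel of $d_+$ is spanned by $u$. The rotation by $\pi/2$ anticommutes with $M(t)$, so the kernel of $d_-$ is spanned by the rotated curve, which is orthogonal to $u$. Now put
\[
A(t)=\bigoplus_{n\ge1}nM(nt).
\]
The operator $|A(t)|$ is independent of $t$, so the domain and the graph norm are constant. The path is strongly continuous on $W$, and its resolvent is compact and norm continuous. Assumption \ref{a:main}(2) holds because $\phi(A(t))$ involves only finitely many summands.

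Let $D_\pm$ be the corresponding direct sums, and let $f$ be a test function with $f(0)=1$. The $n$th summand of $f(D_-D_+)-f(D_+D_-)$ is unitarily equivalent to $f(n^2d_-d_+)-f(n^2d_+d_-)$. As $n\to\infty$ this converges strongly to the difference of the two kernel projections, which is not zero. Hence $f(D_-D_+)-f(D_+D_-)$ is not even compact.
\end{example}

\appendix

\section{Trace norm estimates on the inner Hilbert space}

This appendix contains the two estimates on $H$ used in Section \ref{s:int}. We fix $m>0$ and put $g(x)=(1+x^2)^{-m-1/2}$. The first estimate is the reason that Theorem \ref{t:int}(a) holds at the critical exponent.

\begin{lemma}\label{l:dyadic}
Let $S$ be selfadjoint, let $B$ be symmetric on $\dom S$, and let $c\ge1$. There is a constant $C$, depending only on $m$ and $c$, such that
\[
\sum_{j\ge0}2^{-2mj}\big\|(S+2^ji)^{-1}B\,1_{[-2^jc,2^jc]}(S)\big\|_1\le C\|Bg(S)\|_1 .
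\]
\end{lemma}

\begin{proof}
Put $P_0=1_{[0,1]}(|S|)$ and $P_k=1_{(2^{k-1},2^k]}(|S|)$ for $k\ge1$. The numbers $b_{lk}=\|P_lBP_k\|_1$ satisfy $b_{lk}=b_{kl}$. Choose $j_0$ with $2^{j_0}\ge c$. The left hand side is at most
\begin{align*}
2\sum_{k,l\ge0}b_{lk}\sum_{j\ge\max(0,k-j_0)}2^{-2mj-\max(j,l)}
&\le C\sum_{k,l\ge0}b_{lk}\,2^{-2m\min(k,l)-\max(k,l)}\\
&\le2C\sum_{d\ge0}2^{-d}\sum_{k\ge0}2^{-(2m+1)k}b_{k+d,k} .
\end{align*}
Let $T=Bg(S)$. Then $2^{-(2m+1)k}b_{k+d,k}\le C\|P_{k+d}TP_k\|_1$. For each $d$ we have $\sum_k\|P_{k+d}TP_k\|_1\le\|T\|_1$. Indeed, the sum is the trace norm of $\sum_kP_{k+d}TP_k$, which is an average of the operators $(\sum_k\pm P_{k+d})T(\sum_k\pm P_k)$ with matching signs. Summation over $d$ completes the proof.
\end{proof}

\begin{lemma}\label{l:pair}
Let $S_0$ and $S_1$ be selfadjoint with the same domain. Put $B=S_1-S_0$, and let $L\ge1$ satisfy $\|(S_0+i)(S_1+i)^{-1}\|\le L$. With constants depending only on $L$ and $m$, the following hold.
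\begin{enumerate}
\item[(i)] If $\phi\in C^\infty(\R)$ is supported in $[-1,1]$ and $\rho\ge1$, then
\[
\|\phi(S_1/\rho)-\phi(S_0/\rho)\|_1\le C\|\phi\|_{C^6}\big\|(S_0+i\rho)^{-1}B\,1_{[-4L\rho,4L\rho]}(S_0)\big\|_1 .
\]
\item[(ii)] If $X$ is $S_0$-bounded and $Bg(S_0)$ is trace class, then
\[
\|Xg(S_1)\|_1\le\|Xg(S_0)\|_1+C\|X(S_0+i)^{-1}\|\,\|Bg(S_0)\|_1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|(S_0+i\rho)w\|\le L\|(S_1+i\rho)w\|$ for $\rho\ge1$, so we may rescale and assume that $\rho=1$. Put $P=1_{[-4L,4L]}(S_0)$ and $\delta=\|(S_0+i)^{-1}BP\|_1$. For $z\notin\R$ with $|z|\le2$,
\[
(S_1-z)^{-1}P-P(S_0-z)^{-1}=-(S_1-z)^{-1}BP(S_0-z)^{-1} .
\]
This has trace norm at most $C|\im z|^{-2}\delta$. By \eqref{e:hs},
\[
\|\phi(S_1)P-\phi(S_0)\|_1\le C\|\phi\|_{C^6}\,\delta .
\]
Next put $R=(S_1+i)^{-1}$. Then $\|(1-P)R\|\le1/4$, and $[P,R]=R(BP-PB)R$ has trace norm at most $C\delta$. Lemma \ref{l:gap}, with $\ep=1$ and $X=\Pi=1-P$, gives $\|\phi(S_1)(1-P)\|_1\le C\sup|\phi|\,\delta$. The two estimates together prove (i).

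(ii) Put $\psi(x)=(x+i)g(x)$. A dyadic partition of unity gives $\psi(x)=\sum_{j\ge0}\phi_j(2^{-j}x)$, where $\phi_j$ is supported in $[-1,1]$ and $\|\phi_j\|_{C^6}\le C2^{-2mj}$. By (i) and Lemma \ref{l:dyadic},
\[
\|\psi(S_1)-\psi(S_0)\|_1\le C\|Bg(S_0)\|_1 .
\]
The claim now follows from the identity
\[
g(S_1)-g(S_0)=(S_1+i)^{-1}\big(\psi(S_1)-\psi(S_0)-Bg(S_0)\big).\qedhere
\]
\end{proof}

\end{document}
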